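\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\CMO}{\mathrm{CMO}}
\newcommand{\data}{\mathbf{d}}
\newcommand{\tn}[1]{\|#1\|_{\otimes}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{On the $T1$ problem for bi-parameter singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hypotheses of Journ\'e's bi-parameter $T1$ theorem are sufficient for $L^2$-boundedness, but not necessary. We prove that no change of function spaces can repair this: no separate conditions on $T1$, $T^t1$, $T_t1$, and $T_t^t1$ characterize the boundedness or the compactness of bi-parameter singular integrals, and neither does any joint condition that is preserved by the Hilbert transform. The obstruction is a compact singular integral whose two mixed paraproducts are both unbounded. We also show that boundedness cannot be detected by testing on all elementary tensors together with any family whose size is subexponential in the resolution. In the positive direction, we characterize boundedness and compactness, in any number of parameters and with no assumption on partial transposes, by the averages of $|T1_\Omega|$ over finite unions of rectangles $\Omega$.
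\end{abstract}

\keywords{Singular integral operator, bi-parameter operator, compact operator, $T1$ theorem, mixed paraproduct}
\subjclass[2020]{42B20, 47B07}

\maketitle

\section{Introduction}

The $T1$ theorem of David and Journ\'e \cite{DJ} decides exactly when a singular integral operator (SIO) is bounded on $L^2(\R^n)$. Given the weak boundedness property, one checks two independent conditions, $T1\in\BMO(\R^n)$ and $T^t1\in\BMO(\R^n)$. In the local form of the theorem, one instead tests $T$ and $T^t$ on the translates and dilates of the indicator of a cube. Compactness has an equally complete description, with $\CMO(\R^n)$ in place of $\BMO(\R^n)$, by work of Villarroya \cite{V} and of Mitkovski and Stockdale \cite{MS}. Our subject is whether characterizations of this kind exist in two parameters.

The basic result for bi-parameter SIOs is due to Journ\'e \cite[Theorem 4]{J}; see \cite{PV,Ma,G,O} for other formulations. It involves the partial transpose $T_t$ as well as the full transpose $T^t$.

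\begin{thmA}
A bi-parameter SIO with the weak boundedness property is bounded on $L^2(\R^{n_1}\times\R^{n_2})$ whenever all four entries of
\[
\data(T):=(T1,\,T^t1,\,T_t1,\,T_t^t1)
\]
belong to the Chang--Fefferman space $\BMO(\R^{n_1}\times\R^{n_2})$.
\end{thmA}

A compact version was found by Cao, Yabuta, and Yang \cite{CYY}. Stockdale and Waters refined it as follows in \cite[Corollary 1.2]{SW}.

\begin{thmB}
Suppose that a bi-parameter SIO $T$ and its partial transpose are bounded on $L^2(\R^{n_1}\times\R^{n_2})$. They are both compact exactly when $T$ has the product weak compactness property and the mixed weak compactness/CMO property, and all four entries of $\data(T)$ belong to $\CMO(\R^{n_1}\times\R^{n_2})$.
\end{thmB}

Both theorems describe the pair $(T,T_t)$. Journ\'e already showed in \cite{J} that $T$ can be bounded while $T_t$ is not, and a $T1$ theorem for $T$ alone has been missing since then. The problem is discussed by Pott and Villarroya \cite{PV} and by Martikainen and Orponen \cite{MO}, who locate the difficulty in the two mixed paraproducts, whose symbols are $T_t1$ and $T_t^t1$. It is shown in \cite{MO} that the boundedness of a mixed paraproduct depends on the signs of the coefficients of its symbol. This leaves open the natural possibility that Theorem A becomes a characterization once $\BMO$ is replaced, in the last two entries, by a more delicate space, such as the space of symbols of bounded mixed paraproducts. It also leaves open the possibility of a local theorem with a manageable family of test functions.

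Our first main result excludes both possibilities. To state it, let $H$ be the Hilbert transform in the variable $x_1$ if $n_1=1$. In general, let $H$ be a convolution Calder\'on--Zygmund operator in $x_1$ whose symbol is homogeneous of degree zero and equal to $\mp i$ on $B(\pm e_1,\frac12)$, where $e_1\in\R^{n_1}$ is a fixed unit vector. We call a family of test functions \emph{thin} if it has at most $\exp(2^{o(N)})$ essentially different members at resolution $2^{-N}$; see Definition \ref{thin}. For instance, the translates and bi-parameter dilates of any compact subset of the unit ball of $L^2$ form a thin family.

\begin{thm}\label{main}
Let $n_1,n_2\ge1$ and let $\FF\subseteq L^2(\R^{n_1}\times\R^{n_2})$ be thin. There exist a distribution $b\in W^{-1,2}(\R^{n_1}\times\R^{n_2})$ and bi-parameter $1$-SIOs $T$, $T'$, $T''$ such that
\begin{enumerate}\addtolength{\itemsep}{0.1cm}
\item all three operators have the weak boundedness property, the product weak compactness property, and the mixed weak compactness/CMO property,
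\item all three operators and their full transposes map $\FF\cup\{f_1\otimes f_2\colon\|f_1\otimes f_2\|_{L^2}\le1\}$ into a compact subset of $L^2$,
\item $\data(T)=(0,0,b,-b)$, $\ \data(T')=(0,0,b,0)$, and $\data(T'')=(0,0,Hb,-Hb)$, and
\item $T$ is compact on $L^2$, while $T'$ and $T''$ are unbounded.
\end{enumerate}
The same statement holds with ``bounded but not compact'' in place of ``unbounded''.
\end{thm}

Items (2) and (4) show that tests on rectangles, on bump functions, and even on all elementary tensors do not suffice for a local $T1$ theorem. Since $T'1=(T')^t1=0$, this failure is not caused by the difference between rectangular and product $\BMO$. Items (3) and (4) rule out a global theorem.

\begin{cor}\label{noT1}
Let $\XX$ be a set of quadruples that contains $\data(S)$ for every compact bi-parameter SIO $S$ with properties (1) and (2). Suppose that either
\begin{enumerate}\addtolength{\itemsep}{0.1cm}
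\item[(a)] $\XX=X_1\times X_2\times X_3\times X_4$ for some sets $X_1,\dots,X_4$, or
\item[(b)] $\XX$ is preserved when $H$ is applied to all four entries.
\end{enumerate}
Then (1), (2), and $\data(S)\in\XX$ do not imply that a bi-parameter SIO $S$ is bounded. They also do not imply that a bounded bi-parameter SIO is compact.
\end{cor}

\noindent By Theorem A, two weakly bounded SIOs with the same quadruple differ by a bounded operator, so some set $\XX$ does characterize boundedness for abstract reasons. The corollary says that this set is not a Cartesian product, and that it is not a function space on which the classical singular integrals act.

The proofs of Theorems A and B begin by subtracting one paraproduct for each entry of $\data(T)$. In one parameter, the paraproducts of a bounded operator are bounded. In two parameters this fails, however the paraproducts are defined.

\begin{cor}\label{nopara}
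There is a compact bi-parameter SIO $T$ such that every bi-parameter SIO $\Pi$ with the weak boundedness property and with $\data(\Pi)=(0,0,T_t1,0)$ or $\data(\Pi)=(0,0,0,T_t^t1)$ is unbounded on $L^2(\R^{n_1}\times\R^{n_2})$.
\end{cor}

Our second main result is a characterization that does hold. Following Chang and Fefferman \cite{CF}, we pass from rectangles to their unions. If $\Omega$ is a nonempty finite union of dyadic rectangles, put
\[
\tau(\Omega):=\frac1{|\Omega|}\int_\Omega|T1_\Omega|.
\]

\begin{thm}\label{testing}
Let $\nu\ge1$ and let $T$ be a $\nu$-parameter SIO defined on dyadic step functions, with kernel constant $\kappa(T)$.
\begin{enumerate}\addtolength{\itemsep}{0.1cm}
\item $T$ is bounded on $L^2$ if and only if $\tau$ is bounded. Moreover,
\[
\sup_\Omega\tau(\Omega)\le\|T\|_{L^2\to L^2}\lesssim\sup_\Omega\tau(\Omega)+\kappa(T).
\]
\item $T$ is compact on $L^2$ if and only if $\tau$ is bounded and $\tau(\Omega)\to0$ both as $|\Omega|\to0$ and as $\operatorname{dist}(0,\Omega)\to\infty$.
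\end{enumerate}
\end{thm}

\noindent No full or partial transpose is tested or assumed to be bounded. The condition is of restricted type, and it involves $\exp(2^{O(N)})$ test functions at resolution $2^{-N}$. This is a large family, but Theorem \ref{main} shows that for $\nu=2$ no family of size $\exp(2^{o(N)})$ can replace it.

To prove Theorem \ref{main}, we arrange $m$ pairs of scales so that the first scale decreases while the second increases, and we couple them by the matrix $(k-l)^{-1}$. The two triangular halves of this matrix become the two mixed paraproducts. Each has norm of order $\log m$, but an identity for the associated frequency cutoffs shows that their sum is bounded. Random signs then hide the extremal functions from the family $\FF$. Building a single mixed paraproduct from a matrix indexed by scales goes back to \cite{J,MO}. The closest precedents for our example belong to the operator-valued one-parameter theory. There, testing conditions fail to control paraproducts \cite{NTV,NPTV}, and triangular truncation produces bounded symbols with unbounded paraproducts \cite{Me}. Our operators are scalar, and the second parameter takes the place of the matrix structure.

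Theorem \ref{testing} rests on a multi-parameter form of the pseudo-localization principle of Parcet \cite{P}. We prove it through Haar coefficients, as Hyt\"onen \cite{H} did in one parameter, and combine it with the level set argument of \cite{CF} and a Marcinkiewicz-type decomposition.

Section \ref{prelim} contains the definitions. The building blocks for Theorem \ref{main} are constructed in Section \ref{blocks}, and their signs are chosen in Section \ref{signs}. Sections \ref{pseudo} and \ref{restricted} contain the estimates needed for Theorem \ref{testing}. The main results are deduced in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

The pairing $\langle f,g\rangle=\int fg$ is bilinear. A norm without a subscript is the $L^2$ norm of a function or the $L^2\to L^2$ norm of an operator. Constants implicit in $\lesssim$ and $\approx$ depend only on the dimensions, the exponent $\delta$ below, and fixed auxiliary functions. The spectrum of $f$ is the support of $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. We write $\R^n=\R^{n_1}\times\dots\times\R^{n_\nu}$.

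\subsection{Multi-parameter singular integral operators}

Let $X$ be a Banach space and $\delta\in(0,1]$. An $X$-valued $\delta$-CZ kernel on $\R^d$ is a function $K$, defined off the diagonal, such that $\|K(x,y)\|_X\le C|x-y|^{-d}$ and
\[
\|K(x,y)-K(x,y')\|_X,\ \|K(y,x)-K(y',x)\|_X\le C\frac{|y-y'|^\delta}{|x-y|^{d+\delta}}
\]
for $|y-y'|\le\frac12|x-y|$. The least such $C$ is denoted by $\|K\|_{X,\delta}$.

As test functions on each factor we use either the space $\DD$ of smooth compactly supported functions or the span $\EE$ of the indicators of dyadic cubes. A $\nu$-parameter $\delta$-SIO is a bilinear form on the tensor product of the test spaces, continuous in the case of $\DD$, such that for each $i$
\[
\langle T(f_i\otimes f'),g_i\otimes g'\rangle=\iint_{\R^{2n_i}}f_i(y)g_i(x)\langle K_i(x,y)f',g'\rangle\,dxdy.
\]
Here $f_i,g_i$ are test functions on $\R^{n_i}$ with disjoint closed supports, $f',g'$ are test functions of the other variables, and $K_i$ is an $X_i$-valued $\delta$-CZ kernel. We set $\kappa(T):=\sum_i\|K_i\|_{X_i,\delta}$. The spaces $X_i$ are defined inductively. If $\nu=1$, then $X_1=\C$. Otherwise, $X_i$ is the Banach space of $L^2$-bounded $(\nu-1)$-parameter $\delta$-SIOs $S$ in the other variables, with norm $\|S\|+\kappa(S)$.

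A bounded one-parameter SIO is called a CZO, and we write $\|S\|_{\mathrm{CZO}}:=\|S\|+\kappa(S)$. For $\nu=2$ and the test space $\DD$, our definition is that of \cite{J,SW}. The operators in Theorem \ref{main} are SIOs for both test spaces. Theorem \ref{testing} uses $\EE$, and the integral in $\tau(\Omega)$ is to be read as
\[
\int_\Omega|T1_\Omega|:=\sup\{|\langle T1_\Omega,g\rangle|\colon g\in\EE,\ |g|\le1_\Omega\}.
\]

The transpose, given by $\langle T^tf,g\rangle=\langle Tg,f\rangle$, is an SIO with $\kappa(T^t)=\kappa(T)$. For $\nu=2$, we also put $\langle T_t(g_1\otimes f_2),f_1\otimes g_2\rangle:=\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle$ and $T_t^t:=(T_t)^t$.

\subsection{Weak boundedness, weak compactness, and $\data(T)$}

Let $\nu=2$. For $z=(x,t)\in\R^{d+1}_+$, set $f_z:=t^{-d/2}f((\cdot-x)/t)$, and let $D(z,R)$ be the hyperbolic ball of radius $R$ about $z$. Fix a mother wavelet $\psi\in\DD$ on each factor, and put $\psi_z:=\psi_{z_1}\otimes\psi_{z_2}$ for $z=(z_1,z_2)$. We write $z\to\infty$ when $z$ leaves every compact set of parameters, in which case $\psi_z\to0$ weakly. The space $\CMO$ is the closure of $C_0$ in $\BMO$. For functions $u,v$ on $\R^{n_2}$, define $T_{u,v}$ by $\langle T_{u,v}f,g\rangle:=\langle T(f\otimes u),g\otimes v\rangle$. The following notions are from \cite{J,SW}.

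\begin{defin}
A bi-parameter SIO $T$ has
\begin{enumerate}\addtolength{\itemsep}{0.1cm}
\item the weak boundedness property if $\|T_{u_z,v_z}\|_{\mathrm{CZO}}$ is bounded uniformly in $z$ and in $u,v$ from any bounded subset of $\DD$,
\item the product weak compactness property if $\sup_{w\in D(z_1,R)\times D(z_2,R)}|\langle T\psi_z,\psi_w\rangle|\to0$ as $z\to\infty$ for each $R$, and
\item the mixed weak compactness/CMO property if $T_{\psi_z,\psi_w}1\in\CMO$ for all $z,w$, and $\sup_{w\in D(z,R)}\|T_{\psi_z,\psi_w}1\|_{\BMO}\to0$ as $z\to\infty$ for each $R$.
\end{enumerate}
Each condition is also imposed on $T^t$, and with the two variables exchanged.
\end{defin}

The entries of $\data(T)$ act on functions $a_1\otimes a_2$ with $a_i\in\DD$ and $\int a_i=0$. They are given by $\langle S1,a_1\otimes a_2\rangle=\lim_{R\to\infty}\langle S(\chi_R\otimes\chi_R),a_1\otimes a_2\rangle$ for $S\in\{T,T^t,T_t,T_t^t\}$, where $\chi_R=\chi(\cdot/R)$ and $\chi\in\DD$ equals $1$ near the origin. Passing from $T$ to $T^t$ exchanges the first two entries, and also the last two.

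Our examples will be series that converge in the norm
\[
\tn{T}:=\kappa(T)+\sup\{\|Tf\|+\|T^tf\|\colon f=f_1\otimes f_2,\ \|f\|\le1\},
\]
where $\kappa$ is computed with $\delta=1$.

\begin{lemma}\label{series}
Let $W_j$ be integral operators with Schwartz kernels such that $\sum_j\tn{W_j}<\infty$. Then $T=\sum_jW_j$ is defined on the algebraic tensor product $L^2(\R^{n_1})\otimes L^2(\R^{n_2})$, and it is a bi-parameter $1$-SIO with the three properties above. Moreover, $\data(T)=\sum_j\data(W_j)$.
\end{lemma}

\begin{proof}
The series converges on elementary tensors, and the series of kernels converge in the kernel norms. Hence $T$ is a $1$-SIO, and the partial sums tend to $T$ in $\tn{\cdot}$. For any SIO $S$, the kernel of $S_{u,v}$ is $\langle K_1(x,y)u,v\rangle$, so
\begin{equation}\label{slice}
\|S_{u,v}\|_{\mathrm{CZO}}\lesssim\tn S\|u\|\|v\|.
\end{equation}
This gives the weak boundedness property. Since CZOs map $L^\infty$ to $\BMO$, it also gives $\|S_{\psi_z,\psi_w}1\|_{\BMO}\lesssim\tn S$, and clearly $|\langle S\psi_z,\psi_w\rangle|\lesssim\tn S$. The other two properties therefore pass to limits in $\tn\cdot$, and it is enough to verify them for an operator $W$ with a Schwartz kernel $K$.

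Such a $W$ is compact, so $\|W\psi_z\|\to0$. Also $W_{\psi_z,\psi_w}1(x_1)=\langle L(x_1)\psi_z,\psi_w\rangle$, where $L(x_1)$ has kernel $\int K((x_1,\cdot),(y_1,\cdot))\,dy_1$. The function $L$ is continuous, vanishes at infinity, and takes values in the compact operators. Thus $W_{\psi_z,\psi_w}1\in C_0$, and its supremum norm tends to zero as $z\to\infty$, uniformly in $w$. The symmetric conditions follow in the same way.

For the last claim, fix $a_1,a_2\in\DD$ with mean zero, and let $u_1,u_2\in\DD$ be bounded by $1$. Use a fixed cutoff to split $u_1$ into a part supported near $\operatorname{supp}a_1$ and a part supported far from it. Apply the symmetric version of \eqref{slice} to the first part, and the smoothness of $K_1$ to the second. This shows that $\langle S(u_1\otimes\cdot),a_1\otimes\cdot\rangle$ is a CZO of norm at most $C_{a_1}\tn S$. Splitting $u_2$ in the same way, we get
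\[
|\langle S(u_1\otimes u_2),a_1\otimes a_2\rangle|\le C_{a_1,a_2}\tn S.
\]
The argument still applies if $u_i$ and $a_i$ change places for one or both values of $i$. We may therefore interchange the sum over $j$ with the limit in $R$.
\end{proof}

\subsection{Thin families}

Let $Q_N:=[-2^N,2^N)^n$. We call the dyadic cubes of side $2^{-N}$ in $Q_N$ \emph{cells}. Let $V_N$ be the span of their indicators, and let $E_N$ be the orthogonal projection onto $V_N$.

\begin{defin}\label{thin}
A subset $\FF$ of the unit ball of $L^2(\R^n)$ is thin if, for all $\epsilon,\gamma>0$ and all sufficiently large $N$, the set $E_N\FF$ can be covered by at most $\exp(2^{\gamma N})$ balls of radius $\epsilon$ in $L^2(\R^n)$.
\end{defin}

The example in the introduction is thin with much room to spare. By approximation, it suffices to consider the $L^2$-normalized translates and bi-parameter dilates $\phi_z$ of a single $\phi\in\DD(\R^n)$. For large $N$, we have $\|E_N\phi_z\|<\epsilon$ unless $2^{-2N}\le t_i\le2^{2N}$ and $|x_i|\le2^{3N}$ for $i=1,2$. On that region $z\mapsto\phi_z$ is Lipschitz with constant $2^{O(N)}$, so $2^{O(N)}$ balls suffice.

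\section{Mixed paraproducts generated by the Hilbert matrix}\label{blocks}

In this section $\nu=2$. Fix an integer $m\ge2$ and a power of two $q\ge16$, and put
\[
\lambda_k:=q^k\quad\text{and}\quad\mu_k:=q^{m+1-k},\qquad 1\le k\le m.
\]
It is essential that $\lambda_k$ increases while $\mu_k$ decreases.

\subsection{The construction}

For $i=1,2$, fix a unit vector $e_i\in\R^{n_i}$, with $e_1$ as in the definition of $H$. Fix also a Schwartz function $\eta_i$ with spectrum in $B(0,\frac18)$ and $|\eta_i|\ge1$ on $[0,1]^{n_i}$. For $v\in\{0,\dots,\lambda_k-1\}^{n_1}\times\{0,\dots,\mu_k-1\}^{n_2}$, let
\[
\phi_{k,v}(x):=e^{i((-1)^k\lambda_ke_1\cdot x_1+\mu_ke_2\cdot x_2)}\eta_1(\lambda_kx_1-v_1)\eta_2(\mu_kx_2-v_2).
\]
Given signs $\varepsilon_{k,v}=\pm1$, set $\Phi_k:=\sum_v\varepsilon_{k,v}\phi_{k,v}$. This is a Schwartz function with spectrum in
\begin{equation}\label{spectrum}
B\big((-1)^k\lambda_ke_1,\lambda_k/8\big)\times B\big(\mu_ke_2,\mu_k/8\big).
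\end{equation}
The decay of the $\eta_i$ gives, for $|\alpha|,|\beta|\le1$,
\begin{equation}\label{size}
\sum_v|\phi_{k,v}|\lesssim1,\qquad\|\Phi_k\|\lesssim1,\qquad|\partial_{x_1}^\alpha\partial_{x_2}^\beta\Phi_k|\lesssim\lambda_k^{|\alpha|}\mu_k^{|\beta|}.
\end{equation}
These estimates, like all others in this section, are uniform in $m$, $q$, and the signs. We also write $\Phi_k$ for the operator of multiplication by $\Phi_k$.

Choose even Schwartz functions $\varphi_i$ on $\R^{n_i}$ with $1_{B(0,1/8)}\le\widehat{\varphi_i}\le1_{B(0,1/4)}$. Let $S_k^1$ and $S_k^2$ be the Fourier multipliers with symbols $\widehat{\varphi_1}(\xi_1/\lambda_k)$ and $\widehat{\varphi_2}(\xi_2/\mu_k)$. They are commuting contractions, equal to their transposes, and
\begin{equation}\label{nested}
S_k^1S_l^1=S_k^1\quad\text{and}\quad S_k^2S_l^2=S_l^2\qquad\text{for }k<l.
\end{equation}
Let $\Delta_k^1$ and $\Delta_k^2$ be the Fourier projections onto $\{\lambda_k/2\le|\xi_1|\le2\lambda_k\}$ and $\{\mu_k/2\le|\xi_2|\le2\mu_k\}$. For fixed $i$, the $\Delta_k^i$ are mutually orthogonal. By \eqref{spectrum},
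\begin{equation}\label{annuli}
S_k^i\Phi_k=S_k^i\Phi_k\Delta_k^i\quad\text{and}\quad\Phi_kS_k^i=\Delta_k^i\Phi_kS_k^i.
\end{equation}
Consequently,
\begin{equation}\label{bessel}
\sum_k\|S_k^i\Phi_kf\|^2\lesssim\|f\|^2,\qquad i=1,2.
\end{equation}

For $k\ne l$, define $W_{kl}:=\Phi_lS_k^1S_l^2\Phi_k$. This operator has a Schwartz kernel, and
\begin{equation}\label{form}
\langle W_{kl}f,g\rangle=\langle S_k^1\Phi_kf,S_l^2\Phi_lg\rangle=\langle S_l^2\Phi_kf,S_k^1\Phi_lg\rangle
\end{equation}
for $f,g\in L^2+L^\infty$. Our building blocks are
\[
P:=\sum_{k>l}\frac{W_{kl}}{k-l}\quad\text{and}\quad\widetilde P:=-i\sum_{k>l}\frac{(-1)^kW_{kl}}{k-l}.
\]

\subsection{Kernels and symbols}

We first check that these operators are mixed paraproducts with uniform kernel bounds.

\begin{lemma}\label{kernels}
With $\delta=1$, we have $\kappa(P)+\kappa(\widetilde P)\lesssim1$. Moreover, $\data(P)=(0,0,b,0)$ and $\data(\widetilde P)=(0,0,Hb,0)$, where
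\[
b:=\sum_{k>l}\frac{\Phi_k\Phi_l}{k-l}.
\]
\end{lemma}

\begin{proof}
Both operators have kernels of the form
\[
K(x,y)=\sum_{k>l}a_{kl}\,\Phi_l(x)\,\lambda_k^{n_1}\varphi_1(\lambda_k(x_1-y_1))\,\mu_l^{n_2}\varphi_2(\mu_l(x_2-y_2))\,\Phi_k(y)
\]
with $|a_{kl}|=(k-l)^{-1}$. Let $\partial_1$ be a derivative of order $\alpha\in\{0,1\}$ in $(x_1,y_1)$, and let $\partial_2$ be a derivative of order $\beta\in\{0,1\}$ in $(x_2,y_2)$. For $k>l$ we have $\lambda_l\le\lambda_k$ and $\mu_k\le\mu_l$. Therefore \eqref{size} gives
\begin{align*}
|\partial_1\partial_2K(x,y)|&\lesssim\sum_k\frac{\lambda_k^{n_1+\alpha}}{(1+\lambda_k|x_1-y_1|)^{n_1+2}}\sum_l\frac{\mu_l^{n_2+\beta}}{(1+\mu_l|x_2-y_2|)^{n_2+2}}\\
&\lesssim|x_1-y_1|^{-n_1-\alpha}|x_2-y_2|^{-n_2-\beta}.
\end{align*}
We also need the operator norms of the partial kernels. The first of these is
\[
K_1(x_1,y_1)=\sum_k\lambda_k^{n_1}\varphi_1(\lambda_k(x_1-y_1))\sum_{l<k}a_{kl}\,\Phi_l(x_1,\cdot)S_l^2\Phi_k(y_1,\cdot),
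\]
acting on $L^2(\R^{n_2})$. The $l$th term of the inner sum has range in that of $\Delta_l^2$, and so do its derivatives in $(x_1,y_1)$. Since $\sum_l|a_{kl}|^2\lesssim1$, orthogonality shows that the inner sum has norm $\lesssim1$ and that its first derivatives have norm $\lesssim\lambda_k$. Hence $\|\partial_1K_1(x_1,y_1)\|\lesssim|x_1-y_1|^{-n_1-\alpha}$. Likewise,
\[
K_2(x_2,y_2)^t=\sum_l\mu_l^{n_2}\varphi_2(\mu_l(x_2-y_2))\sum_{k>l}a_{kl}\,\Phi_k(\cdot,y_2)S_k^1\Phi_l(\cdot,x_2),
\]
and the orthogonality of the $\Delta_k^1$ gives $\|\partial_2K_2(x_2,y_2)\|\lesssim|x_2-y_2|^{-n_2-\beta}$. The bound on $\kappa$ follows by integrating these derivative estimates along segments.

Now let $k>l$. By \eqref{spectrum}, we have $S_k^1\Phi_k(1\otimes f_2)=0$ and $S_l^2\Phi_l(g_1\otimes1)=0$ for bounded $f_2$ and $g_1$. The first formula in \eqref{form} then shows that the first, second, and fourth entries of $\data(W_{kl})$ vanish. Since $q\ge16$, the operator $S_l^2$ fixes $\Phi_k(f_1\otimes1)$, and $S_k^1$ fixes $\Phi_l(1\otimes g_2)$. The second formula in \eqref{form} gives
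\[
\langle W_{kl}(f_1\otimes1),1\otimes g_2\rangle=\langle\Phi_k\Phi_l,f_1\otimes g_2\rangle,
\]
so the third entry is $\Phi_k\Phi_l$. On the spectrum of this product, $\xi_1\in B((-1)^k\lambda_ke_1,\lambda_k/4)$. Thus $H(\Phi_k\Phi_l)=-i(-1)^k\Phi_k\Phi_l$, and the lemma follows.
\end{proof}

\subsection{Cancellation between the two paraproducts}

The estimate for $P-P^t$ below is the heart of the construction. Put
\[
\rho(f):=\sum_k\Big(\sum_{l>k}\frac{\|S_k^1S_l^2\Phi_kf\|^2}{(l-k)^2}\Big)^{1/2}.
\]

\begin{prop}\label{upper}
We have $\|P\|+\|\widetilde P\|\lesssim\log m$ and $\|P-P^t\|\lesssim1$. Furthermore,
\begin{equation}\label{tests}
\|Pf\|+\|P^tf\|+\|\widetilde Pf\|+\|\widetilde P^tf\|\lesssim\|f\|+\rho(f)
\end{equation}
for all $f\in L^2$, and $\rho(f_1\otimes f_2)\lesssim\|f_1\|\|f_2\|$.
\end{prop}

\begin{proof}
Let $Z:=-i\sum_k(-1)^k\Delta_k^1$. This is a contraction, and $\widetilde P=PZ$ by \eqref{annuli}. The matrix $(1_{k>l}(k-l)^{-1})$ has row and column sums $\lesssim\log m$, so the first bound follows from \eqref{form}, \eqref{bessel}, and Schur's test.

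Hilbert's inequality, applied pointwise, gives
\begin{equation}\label{hilbert}
\Big|\sum_{k\ne l}\frac{\langle u_k,v_l\rangle}{k-l}\Big|\le\pi\Big(\sum_k\|u_k\|^2\Big)^{1/2}\Big(\sum_l\|v_l\|^2\Big)^{1/2}.
\end{equation}
Write $P=G-U$, where
\[
G:=\sum_{k\ne l}\frac{W_{kl}}{k-l}\quad\text{and}\quad U:=\sum_{k<l}\frac{W_{kl}}{k-l}.
\]
Then $\|G\|\lesssim1$ by \eqref{form}, \eqref{bessel}, and \eqref{hilbert}. Let $C_k:=S_k^1S_k^2\Phi_k$. For $k<l$, the identities \eqref{nested} give
\[
C_l^tC_k=\Phi_l(S_k^1S_l^1)(S_k^2S_l^2)\Phi_k=W_{kl}.
\]
Because $(k-l)^{-1}$ is antisymmetric, it follows that
\[
U-U^t=\sum_{k\ne l}\frac{C_l^tC_k}{k-l}.
\]
The full Hilbert matrix has reappeared. Since $\sum_k\|C_kf\|^2\lesssim\|f\|^2$ by \eqref{bessel}, inequality \eqref{hilbert} yields $\|U-U^t\|\lesssim1$. Hence $\|P-P^t\|\lesssim1$.

For fixed $k$, the functions $W_{kl}f$ are mutually orthogonal by \eqref{annuli}, and so $\|Uf\|\lesssim\rho(f)$. This proves \eqref{tests} for $P=G-U$, and then for $P^t=P-(P-P^t)$ and $\widetilde P^t=ZP^t$. It also proves \eqref{tests} for $\widetilde P=PZ$, since $\rho(Zf)=\rho(f)$.

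Finally, for $l>k$ we have $S_k^1S_l^2\Phi_k=S_l^2C_k=S_l^2C_k\Delta_k^1\Delta_k^2$ by \eqref{nested} and \eqref{annuli}. Thus
\[
\rho(f_1\otimes f_2)\lesssim\sum_k\|\Delta_k^1f_1\|\|\Delta_k^2f_2\|\le\|f_1\|\|f_2\|.\qedhere
\]
\end{proof}

We next identify functions on which $P$ and $\widetilde P-\widetilde P^t$ are large. Define
\[
f^{\mathrm e}:=\sum_{k\text{ even}}\overline{\Phi_k},\qquad f^{\mathrm o}:=\sum_{k\text{ odd}}\overline{\Phi_k},\qquad Y:=\sum_{\substack{k>l\\k-l\text{ odd}}}\frac1{k-l}\int|\Phi_k\Phi_l|^2.
\]

\begin{lemma}\label{lower}
We have $\|f^{\mathrm e}\|^2+\|f^{\mathrm o}\|^2\lesssim m$, as well as
\[
\langle P(f^{\mathrm e}+f^{\mathrm o}),f^{\mathrm e}+f^{\mathrm o}\rangle\ge Y\quad\text{and}\quad|\langle(\widetilde P-\widetilde P^t)f^{\mathrm e},f^{\mathrm o}\rangle|=Y.
\]
\end{lemma}

\begin{proof}
Since $\overline{\Phi_k}=\Delta_k^1\Delta_k^2\overline{\Phi_k}$, these functions are orthogonal, and the first claim follows. For the same reason, \eqref{annuli} shows that $\langle W_{kl}\overline{\Phi_{k'}},\overline{\Phi_{l'}}\rangle=0$ unless $(k',l')=(k,l)$. If $k>l$, then \eqref{form} and \eqref{spectrum} give
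\[
\langle W_{kl}\overline{\Phi_k},\overline{\Phi_l}\rangle=\langle S_l^2|\Phi_k|^2,S_k^1|\Phi_l|^2\rangle=\int|\Phi_k\Phi_l|^2.
\]
This proves the inequality for $P$. It also shows that $i\langle\widetilde Pf^{\mathrm e},f^{\mathrm o}\rangle$ is the part of $Y$ with $k$ even, and that $-i\langle\widetilde Pf^{\mathrm o},f^{\mathrm e}\rangle$ is the part with $k$ odd. Adding the two gives the last claim.
\end{proof}

\section{Random signs and thin families}\label{signs}

We now choose the signs so that $Y$ is large while $\rho$ is bounded on $\FF$.

\begin{prop}\label{random}
Let $\FF$ be thin and $m\ge2$. For every sufficiently large power of two $q$, there are signs $\varepsilon_{k,v}$ such that
\[
Y\gtrsim m\log m\quad\text{and}\quad\sup_{f\in\FF}\rho(f)\lesssim1.
\]
The implicit constants do not depend on $m$, $q$, or $\FF$.
\end{prop}

\begin{proof}
Choose the signs independently and uniformly. On $[0,1]^n$ we have $\mathbb E|\Phi_k|^2=\sum_v|\phi_{k,v}|^2\ge1$. Since $\Phi_k$ and $\Phi_l$ are independent for $k\ne l$, we get $\mathbb EY\gtrsim m\log m$. On the other hand, \eqref{size} gives $0\le Y\lesssim m\log m$ for all signs. Hence $Y\ge\frac12\mathbb EY$ with probability at least some $c_0>0$ independent of $m$ and $q$. It remains to prove that, with probability tending to $1$ as $q\to\infty$,
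\begin{equation}\label{goal}
\|S_k^1S_l^2\Phi_kf\|\lesssim m^{-2}\qquad\text{for all }k<l\text{ and }f\in\FF.
\end{equation}

We first reduce to finitely many functions. Define $N$ by $2^N=q^{m+1}$. If $\|g\|\le1$, then $u=\Phi_kS_k^1S_l^2g$ has norm $\lesssim1$ and spectrum in $B(0,4q^m)$, so $\|\nabla u\|\lesssim q^m$. Also $|\Phi_k|\lesssim2^{-N}$ outside $Q_N$. Poincar\'e's inequality on each cell now gives $\|u-E_Nu\|\lesssim q^{-1}$. By transposition,
\[
\|S_k^1S_l^2\Phi_k(I-E_N)\|\lesssim q^{-1}.
\]
Apply Definition \ref{thin} with $\epsilon=\frac12m^{-2}$ and $\gamma=(2m+2)^{-1}$. For large $q$, the set $E_N\FF$ contains an $m^{-2}$-net $\mathcal G$ with at most $e^{\sqrt q}$ elements. This net does not depend on the signs. If $q\ge m^2$, then \eqref{goal} holds as soon as $\|S_l^2\Phi_kg\|\le m^{-2}$ for all $k<l$ and $g\in\mathcal G$.

Fix such $k$, $l$, and $g$, and write $S_l^2\Phi_kg=\sum_v\varepsilon_{k,v}u_v$ with $u_v:=S_l^2(\phi_{k,v}g)$. In the variable $x_2$, the operator $S_l^2$ maps $L^1$ to $L^2$ with norm $\lesssim\mu_l^{n_2/2}$, and $\int|\phi_{k,v}|\,dx_2\lesssim\mu_k^{-n_2}$. By Cauchy--Schwarz and \eqref{size},
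\[
\sum_v\|u_v\|^2\lesssim\Big(\frac{\mu_l}{\mu_k}\Big)^{n_2}\sum_v\int|\phi_{k,v}||g|^2\lesssim q^{-1}.
\]
The inequalities of Minkowski and Khintchine give $(\mathbb E\|S_l^2\Phi_kg\|^p)^{1/p}\lesssim(p/q)^{1/2}$ for $p\ge2$. Take $p=cq/m^4$ with a small constant $c>0$. For large $q$, Markov's inequality yields
\[
\mathbb P\big(\|S_l^2\Phi_kg\|>m^{-2}\big)\le e^{-cq/m^4}.
\]
The probability that one of these events occurs is at most $m^2\exp(\sqrt q-cq/m^4)$, which tends to zero.
\end{proof}

\section{Pseudo-localization of multi-parameter SIOs}\label{pseudo}

We turn to the estimates behind Theorem \ref{testing}. In this section and the next, $T$ is a $\nu$-parameter $\delta$-SIO on $\EE$. Decreasing $\delta$ does not increase $\kappa(T)$, so we assume $\delta<1$. Fix $N$ and an integer $s$ with $2^s\ge2\sqrt n$. No constant will depend on $N$ or $s$.

Consider first a single factor $\R^d$. Let $Q=[-2^N,2^N)^d$, and let $V$ be the corresponding space of step functions at resolution $2^{-N}$. We regard $Q$ as the parent of its $2^d$ dyadic subcubes of side $2^N$. The Haar basis of $V$ consists of $|Q|^{-1/2}1_Q$ together with $2^d-1$ mean zero functions for each cube of side greater than $2^{-N}$ in the resulting tree. Each basis function $h$ is real and satisfies $|h|=|I_h|^{-1/2}1_{I_h}$ for a cube $I_h$. Let $\widehat I_h$ be the $s$th ancestor of $I_h$, or $Q$ if there is none, and put $I_h^*:=3\widehat I_h\cap Q$. Define $U_h\colon V\to V$ by
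\[
U_hg:=1_{Q\setminus I_h^*}\big(g-\langle g\rangle_{\widehat I_h}\big),
\]
where $\langle g\rangle_I$ is the average of $g$ over $I$. Then $U_hg=g$ whenever $g$ vanishes on $I_h^*$.

\begin{lemma}\label{matrix}
There is a nonnegative matrix $(\omega_{hh'})$ with $\ell^2$ operator norm $\lesssim2^{-s\delta/2}$ such that
\[
\Big\|\iint K(x,y)h(y)\,U_hh'(x)\,dxdy\Big\|_X\le\|K\|_{X,\delta}\,\omega_{hh'}
\]
for every Banach space $X$ and every $X$-valued $\delta$-CZ kernel $K$.
\end{lemma}

\begin{proof}
We have $U_hh'=0$ if $\widehat I_h=Q$ or if $h'$ is constant, and we then set $\omega_{hh'}=0$. In all other cases $h$ and $h'$ have mean zero. Let $I=I_h$ and $J=I_{h'}$ have sides $\ell$ and $L$. The integrand vanishes unless $|x-y|\ge2^s\ell$. We estimate the block of the matrix with $\ell$ and $L$ fixed.

Suppose that $L\le\ell$. Then $U_hh'$ is either $0$ or $h'$. By the cancellation of $h'$, we may take
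\[
\omega_{hh'}=\frac{CL^\delta}{|I|^{1/2}|J|^{1/2}}\int_I\int_J\frac{1_{|x-y|\ge2^s\ell}}{|x-y|^{d+\delta}}\,dxdy.
\]
Schur's test with the weights $|I|^{1/2}$ and $|J|^{1/2}$ bounds the block by $C2^{-s\delta}(L/\ell)^\delta$.

Suppose that $L>\ell$. We claim that $|U_hh'(x)|\le|h'(x)-h'(y)|$ for $y\in I$. If $L>2^s\ell$, this holds because $h'$ is constant on $\widehat I_h$. Otherwise, either $J\subseteq I_h^*$ and $U_hh'=0$, or $J\cap I_h^*=\emptyset$, in which case $U_hh'=h'$ and $h'(y)=0$. By the cancellation of $h$, we may therefore take
\[
\omega_{hh'}=\frac{C\ell^\delta}{|I|^{1/2}}\int_I\int_{|x-y|\ge2^s\ell}\frac{|h'(x)-h'(y)|}{|x-y|^{d+\delta}}\,dxdy.
\]
Within the block, $\sum_{h'}|J|^{1/2}|h'|\le2^d$, and so $\sum_{h'}\omega_{hh'}|J|^{1/2}\lesssim2^{-s\delta}|I|^{1/2}$. Since $\delta<1$, a cube $J'$ of side $L/2$ satisfies $\int_{J'}\int_{\R^d\setminus J'}|x-y|^{-d-\delta}\,dxdy\lesssim L^{d-\delta}$. Hence
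\[
\sum_h\omega_{hh'}|I|^{1/2}\lesssim\ell^\delta\iint\frac{|h'(x)-h'(y)|}{|x-y|^{d+\delta}}\,dxdy\lesssim(\ell/L)^\delta|J|^{1/2}.
\]
Schur's test bounds the block by $C2^{-s\delta/2}(\ell/L)^{\delta/2}$.

The blocks with a given ratio $L/\ell$ form a direct sum. Summing over the ratios completes the proof.
\end{proof}

The products $h=h_1\otimes\dots\otimes h_\nu$ form an orthonormal basis of $V_N$. Put $R_h:=\prod_iI_{h_i}$ and $R_h^*:=\prod_iI_{h_i}^*$. The next estimate uses only the kernels of $T$.

\begin{prop}\label{pseudoloc}
Let $f,g\in V_N$, and suppose that $g$ vanishes on $R_h^*$ whenever $\langle f,h\rangle\ne0$. Then
\[
|\langle Tf,g\rangle|\lesssim2^{-s\delta/2}\kappa(T)\|f\|\|g\|.
\]
\end{prop}

\begin{proof}
Let $U_{h_i}$ act in the $i$th variable. The function $\prod_i(I-U_{h_i})g$ depends only on the restriction of $g$ to $R_h^*$, so it vanishes when $\langle f,h\rangle\ne0$. Expanding the product gives
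\[
\langle Tf,g\rangle=\sum_{\emptyset\ne A\subseteq\{1,\dots,\nu\}}(-1)^{|A|+1}\sum_h\langle f,h\rangle\Big\langle Th,\prod_{i\in A}U_{h_i}g\Big\rangle.
\]
Fix $A$ and write $h_A=\bigotimes_{i\in A}h_i$. Expand $f=\sum h_A\otimes f_{h_A}$ and $g=\sum h'_A\otimes g_{h'_A}$, where the coefficients are functions of the remaining variables. The inner sum above equals
\[
\sum_{h_A,h'_A}\Big\langle T(h_A\otimes f_{h_A}),\Big(\bigotimes_{i\in A}U_{h_i}h'_i\Big)\otimes g_{h'_A}\Big\rangle.
\]
By Lemma \ref{matrix}, pairing $T$ with $h_i$ and $U_{h_i}h'_i$ in the $i$th variable produces an element of $X_i$ of norm at most $\kappa(T)\omega_{h_ih'_i}$. This is again an SIO, so we can repeat the step for each $i\in A$. The last sum is therefore bounded in absolute value by
\[
\kappa(T)\sum_{h_A,h'_A}\Big(\prod_{i\in A}\omega_{h_ih'_i}\Big)\|f_{h_A}\|\|g_{h'_A}\|\lesssim2^{-|A|s\delta/2}\kappa(T)\|f\|\|g\|.\qedhere
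\]
\end{proof}

\section{Testing on unions of rectangles}\label{restricted}

Let $\|T\|_N$ be the norm of the bilinear form $T$ on $V_N\times V_N$. It is finite because $V_N$ has finite dimension. Put $M_N:=\|T\|_N+\kappa(T)$. We first show that sets of very different measures interact weakly.

\begin{lemma}\label{unbalanced}
There is $\theta=\theta(n,\delta)\in(0,\frac1{32}]$ with the following property. If $f,g\in V_N$ are bounded by $1$ and have supports of measure at most $u$ and $v$, respectively, then
\[
|\langle Tf,g\rangle|\lesssim M_N\min\{u/v,v/u\}^\theta\sqrt{uv}.
\]
\end{lemma}

\begin{proof}
Replacing $T$ by $T^t$ if necessary, we may assume that $r:=u/v\le1$. Let $\sigma:=(\sum_h|\langle f,h\rangle|^2h^2)^{1/2}$. Then $\|\sigma\|=\|f\|$, and the dyadic Littlewood--Paley inequality, iterated in the $\nu$ variables, gives $\|\sigma\|_{L^{3/2}}\lesssim\|f\|_{L^{3/2}}$. For $t>0$, put
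\[
\Omega:=\{\sigma>t\}\quad\text{and}\quad\mathcal A:=\{h\colon|R_h\cap\Omega|>\tfrac12|R_h|\}.
\]
Split $f=f'+f''$, where $f':=\sum_{h\in\mathcal A}\langle f,h\rangle h$. Then $\|f'\|^2\le u$ and
\[
\|f''\|^2\le2\int_{\{\sigma\le t\}}\sigma^2\le2t^{1/2}\int\sigma^{3/2}\lesssim t^{1/2}u.
\]
On $\Omega^*:=\bigcup_{h\in\mathcal A}R_h^*$, the strong maximal function of $1_\Omega$ is $\gtrsim2^{-sn}$. The $L^2$ bound for this maximal operator gives $|\Omega^*|\lesssim2^{2sn}|\Omega|\le2^{2sn}t^{-2}u$. Now write
\[
\langle Tf,g\rangle=\langle Tf'',g\rangle+\langle Tf',g1_{\Omega^*}\rangle+\langle Tf',g1_{\R^n\setminus\Omega^*}\rangle.
\]
All of these functions lie in $V_N$. We estimate the first two terms using $\|T\|_N$ and the third using Proposition \ref{pseudoloc}, and obtain
\[
|\langle Tf,g\rangle|\lesssim M_N\big(t^{1/4}+2^{sn}t^{-1}r^{1/2}+2^{-s\delta/2}\big)\sqrt{uv}.
\]
Choose $t=r^{1/8}$ and an admissible $s$ with $2^{sn}\approx r^{-1/8}$. The lemma follows with $\theta=\min\{\frac1{32},\frac\delta{16n}\}$.
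\end{proof}

Sets of comparable measure are controlled by $\tau$. For $G\subseteq\R^n$, let $\tau_G:=\sup_{\Omega\subseteq G}\tau(\Omega)$.

\begin{prop}\label{local}
If $f,g\in V_N$ vanish outside $G$, then
\[
|\langle Tf,g\rangle|\lesssim\tau_G^\theta M_N^{1-\theta}\|f\|\|g\|.
\]
\end{prop}

\begin{proof}
Let $E,F\subseteq G$ be unions of cells, and suppose first that $|g|\le1_F$. The identity
\[
\langle T1_E,g\rangle=\langle T1_E,g1_E\rangle+\langle T1_{E\cup F},g1_{F\setminus E}\rangle-\langle T1_{F\setminus E},g1_{F\setminus E}\rangle
\]
gives $|\langle T1_E,g\rangle|\le2\tau_G|E\cup F|$. A function $f\in V_N$ with $0\le f\le1_E$ is an average of indicators of unions of cells in $E$. Taking real and imaginary parts and then positive and negative parts, we conclude that
\begin{equation}\label{balanced}
|\langle Tf,g\rangle|\le8\tau_G|E\cup F|\qquad\text{if }|f|\le1_E\text{ and }|g|\le1_F.
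\end{equation}

For general $f$, list the cells in order of nonincreasing $|f|$. For $j\ge0$, let $f_j$ be the restriction of $f$ to the cells whose positions lie in $[2^j,2^{j+1})$. Put $\alpha_j:=(2^jw)^{1/2}\|f_j\|_{L^\infty}$, where $w$ is the measure of a cell. By monotonicity, $\sum_j\alpha_j^2\le2\|f\|^2$. Define $g_k$ and $\beta_k$ from $g$ in the same way. Then \eqref{balanced} and Lemma \ref{unbalanced} give
\begin{align*}
|\langle Tf_j,g_k\rangle|&\lesssim\alpha_j\beta_k\min\big\{\tau_G2^{|j-k|/2},\,M_N2^{-\theta|j-k|}\big\}\\
&\le\alpha_j\beta_k\,\tau_G^\theta M_N^{1-\theta}\,2^{-\theta(1/2-\theta)|j-k|}.
\end{align*}
Summing over $j$ and $k$ proves the proposition.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{testing}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m_j:=2^{8^j}$ for $j\ge1$. Inductively choose $q_j$ and signs as in Proposition \ref{random}, with $q_j\ge m_j^2$ and $q_{j+1}>4q_j^{m_j}$. Let $P_j$, $\widetilde P_j$, $b_j$, $f_j^{\mathrm e}$, and $f_j^{\mathrm o}$ be the corresponding objects from Section \ref{blocks}. For a positive summable sequence $(c_j)$, define
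\[
T:=\sum_jc_j(P_j-P_j^t),\qquad T':=\sum_jc_jP_j,\qquad T'':=\sum_jc_j(\widetilde P_j-\widetilde P_j^t).
\]
We have $\|b_j\|\lesssim m_j^2$, and $|\xi_1|\ge q_j/2$ on the spectrum of $b_j$. Thus $b:=\sum_jc_jb_j$ converges in $W^{-1,2}$, and $Hb=\sum_jc_jHb_j$.

Lemma \ref{kernels} and Proposition \ref{upper} give $\tn{P_j}+\tn{\widetilde P_j}\lesssim1$. By Lemma \ref{series} and Lemma \ref{kernels}, the three operators are bi-parameter $1$-SIOs satisfying (1) and (3).

If $S$ is one of these operators or one of their transposes, then $S^tg\in L^2$ for every test function $g$. Hence $Sf$ is defined for all $f\in L^2$ by $\langle Sf,g\rangle=\langle f,S^tg\rangle$. By Propositions \ref{upper} and \ref{random}, the series for $Sf$ converges in $L^2$, uniformly for $f$ in the set described in (2). The partial sums are compact operators, so (2) follows.

Since $\|P_j-P_j^t\|\lesssim1$, the series for $T$ converges in operator norm, and $T$ is compact.

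It remains to consider $T'$ and $T''$. Let $\Gamma_j^i$ be the Fourier projection onto $\{q_j/2\le|\xi_i|\le2q_j^{m_j}\}$. For fixed $i$, these projections are mutually orthogonal. By \eqref{annuli},
\begin{equation}\label{blockdiag}
P_j=\Gamma_j^2P_j\Gamma_j^1\quad\text{and}\quad\widetilde P_j=\Gamma_j^2\widetilde P_j\Gamma_j^1.
\end{equation}
The functions $u_j:=m_j^{-1/2}f_j^{\mathrm e}$ and $v_j:=m_j^{-1/2}f_j^{\mathrm o}$ are bounded in $L^2$ and lie in the range of $\Gamma_j^1$. In particular, they tend weakly to zero. By \eqref{blockdiag}, Lemma \ref{lower}, and Proposition \ref{random},
\begin{equation}\label{large}
|\langle T'(u_j+v_j),u_j+v_j\rangle|\gtrsim8^jc_j\quad\text{and}\quad|\langle T''u_j,v_j\rangle|\gtrsim8^jc_j.
\end{equation}
Both $u_j$ and $v_j$ are finite sums of elementary tensors. Since $\tn{T'}$ and $\tn{T''}$ are finite, any bounded extension of $T'$ or $T''$ from the test functions agrees with the defining series on such sums.

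If $c_j=2^{-j}$, then \eqref{large} shows that $T'$ and $T''$ are unbounded, which proves (4). If $c_j=8^{-j}$, then $c_j(\|P_j\|+\|\widetilde P_j\|)\lesssim1$ by Proposition \ref{upper}. In this case $T'$ and $T''$ are bounded by \eqref{blockdiag}, and they are not compact by \eqref{large}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{noT1}]
Take the operators from either version of Theorem \ref{main}. The set $\XX$ contains $\data(0)=(0,0,0,0)$ and $\data(T)=(0,0,b,-b)$. In case (a) it must then contain $(0,0,b,0)=\data(T')$. In case (b) it must contain $(0,0,Hb,-Hb)=\data(T'')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nopara}]
Take $T$ and $T'$ from Theorem \ref{main}, with $T'$ unbounded. If $\data(\Pi)=(0,0,b,0)$, then $\Pi-T'$ has the weak boundedness property and $\data(\Pi-T')=0$. It is bounded by Theorem A, so $\Pi$ is unbounded. If $\data(\Pi)=(0,0,0,-b)$, apply the same argument to $\Pi+(T')^t$.
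\end{proof}

\begin{proof}[Proof of Theorem \ref{testing}]
If $T$ is bounded, then $\tau(\Omega)\le\|T(|\Omega|^{-1/2}1_\Omega)\|\le\|T\|$. The functions $|\Omega|^{-1/2}1_\Omega$ tend weakly to zero as $|\Omega|\to0$ and as $\operatorname{dist}(0,\Omega)\to\infty$. This proves necessity in both parts.

Suppose that $\tau_*:=\sup_\Omega\tau(\Omega)$ is finite. Proposition \ref{local} with $G=\R^n$ gives
\[
\|T\|_N\lesssim\tau_*^\theta\big(\|T\|_N+\kappa(T)\big)^{1-\theta}.
\]
Since $\|T\|_N$ is finite, Young's inequality yields $\|T\|_N\lesssim\tau_*+\kappa(T)$. The spaces $V_N$ exhaust $\EE$, so (1) follows.

Now assume the conditions in (2). Then $T$ is bounded, and we normalize so that $\|T\|+\kappa(T)\le1$. If $G$ is a union of dyadic cubes of a common size, Proposition \ref{local} and density give
\begin{equation}\label{small}
\|1_GT1_G\|\lesssim\tau_G^\theta.
\end{equation}

We first localize $T$. Let $r\ge1$ be an integer. The complement of $Q_{2r}$ is covered by the $\nu$ sets $\{x_i\notin[-2^{2r},2^{2r})^{n_i}\}$. On each of them, the size estimate for $K_i$ and Cauchy--Schwarz in $(x_i,y_i)$ apply, and we obtain
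\[
\|1_{Q_{2r}^c}T1_{Q_r}\|+\|1_{Q_r}T1_{Q_{2r}^c}\|\lesssim2^{-r/2}.
\]
Together with \eqref{small}, this gives
\[
\|T-1_{Q_{2r}}T1_{Q_{2r}}\|\lesssim2^{-r/2}+\tau_{Q_r^c}^\theta\longrightarrow0\qquad\text{as }r\to\infty.
\]
It therefore suffices to prove that $1_BT1_B$ is compact for each fixed $B=Q_r$.

Let $A_k^i$ be the operator that averages over dyadic cubes of side $2^{-k}$ in the variable $x_i$. Then $1_B\prod_iA_k^i$ has finite rank, and $I-\prod_iA_k^i=\sum_i(I-A_k^i)\prod_{j<i}A_k^j$. So it is enough to show that, for each $i$,
\begin{equation}\label{high}
\lim_{k\to\infty}\|1_BT1_B(I-A_k^i)\|=0.
\end{equation}

Fix $s$ as in Section \ref{pseudo}, and let $k\ge s$. Let $f,g\in\EE$ vanish outside $B$, with $\|f\|,\|g\|\le1$ and $A_k^if=0$. Divide the dyadic cubes $J\subseteq\R^{n_i}$ of side $2^{s-k}$ into $3^{n_i}$ classes, in each of which the cubes $3J$ are disjoint. After splitting $f$, we may assume that $f=\sum_Jf_J$, where $f_J:=f1_{\{x_i\in J\}}$ and $J$ runs over finitely many cubes of a single class. Put
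\[
G_J:=\{x\in B\colon x_i\in3J\},\qquad g_J:=g1_{G_J},\qquad g':=g-\sum_Jg_J.
\]
If $\mathcal J$ is a uniformly random subset of these cubes, then
\[
\langle Tf,g\rangle=\sum_J\langle Tf_J,g_J\rangle+\langle Tf,g'\rangle+4\,\mathbb E\Big\langle T\sum_{J\in\mathcal J}f_J,\sum_{J\notin\mathcal J}g_J\Big\rangle.
\]
By \eqref{small} and Cauchy--Schwarz, the first term is $\lesssim\sup_J\tau_{G_J}^\theta$. This tends to zero as $k\to\infty$, since $\sup_J|G_J|\to0$.

For the other terms, take $N$ so large that all the functions belong to $V_N$. Because $A_k^if_J=0$, a nonzero coefficient $\langle f_J,h\rangle$ requires $I_{h_i}$ to be a subcube of $J$ of side at most $2^{-k}$. Hence $I_{h_i}^*\subseteq3J$. Proposition \ref{pseudoloc} therefore bounds the last two terms by $C2^{-s\delta/2}$. The upper limit in \eqref{high} is thus at most $C2^{-s\delta/2}$, and letting $s\to\infty$ finishes the proof.
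\end{proof}

\end{document}
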